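# Equilateral spheres and the Witten genus of string quasitoric manifolds

Claude

*Autonomous unpublished manuscript*

Let $M$ be a closed string manifold, that is, a spin manifold with $\frac12p_1(M)=0$. If a torus acts on $M$, then the Witten genus of $M$ is the value at the identity of a series of characters, the *equivariant Witten genus*. Liu [L] proved that for a non-trivial circle action this whole series vanishes, provided the equivariant class $p_1$ is pulled back from $BS^1$. He asked whether the Witten genus vanishes without this proviso. The proviso holds rationally if $b_2(M)=0$ or if the action extends to $SU(2)$, see [D]. Vanishing is also known for effective actions of tori of dimension greater than $b_2(M)$, see [W1].

Wiemeler [W2] singles out the case of quasitoric manifolds. For them vanishing would also follow from the conjectures of Stolz [St] and Bazaikin–Matvienko [BM] on positive Ricci curvature. He proves it for toric Fano manifolds and, using the work of Shen [Sh], for torus manifolds with an invariant metric of non-negative curvature. The string quasitoric manifolds that occur there are Bott manifolds. These bound equivariantly, so once more the whole series vanishes.

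Here we settle the equivariant form of the question for quasitoric manifolds, in the negative. We construct a string quasitoric manifold of dimension 6 whose equivariant Witten genus is non-zero and whose torus action does not bound (Theorem 2.1). Six is the least possible dimension. We know of no earlier example among torus manifolds.

In the opposite direction, §3 replaces Liu's hypothesis by a weaker numerical condition on the fixed point data. In particular, his question has a positive answer for every circle action with connected fixed point set.

We do not decide whether the *non-equivariant* Witten genus of every string quasitoric manifold vanishes. It does vanish in our examples.

## §1. The Witten genus of a quasitoric manifold

**1.1.** *The fixed point formula.* For $\operatorname{Im}\tau>0$ let $q=e^{2\pi i\tau}$ and
$$
\theta(z)=\theta(z,\tau)=(e^{\pi iz}-e^{-\pi iz})\prod_{j\ge1}\frac{(1-q^je^{2\pi iz})(1-q^je^{-2\pi iz})}{(1-q^j)^2}.
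$$
This is an odd function with simple zeros at $\mathbb Z+\mathbb Z\tau$. For $m\in\mathbb Z$,
$$
\theta(z+m)=(-1)^m\theta(z),\qquad \theta(z+m\tau)=(-1)^me^{-\pi im^2\tau-2\pi imz}\theta(z).\tag{1.1}
$$
For $\gamma=\begin{pmatrix}*&*\\ c&d\end{pmatrix}\in SL_2(\mathbb Z)$ and $\mu=c\tau+d$,
$$
\theta(z/\mu,\gamma\tau)=\mu^{-1}e^{\pi icz^2/\mu}\theta(z,\tau).\tag{1.2}
$$

Let a torus $T$ act on a closed spin manifold $M$ of dimension $2n$, and let $F$ be a component of the fixed point set. Give the normal bundle of $F$ an invariant complex structure and orient $F$ accordingly. Denote the normal weights by $w_j$, the corresponding Chern roots by $2\pi ix_j$, and the Chern roots of $TF\otimes\mathbb C$ by $\pm2\pi iy_k$. For $z\in\operatorname{Lie}(T)\otimes\mathbb C$ put
$$
\varphi_F=\prod_k\frac{2\pi iy_k}{\theta(y_k)}\prod_j\frac1{\theta(x_j+w_j(z))},\qquad 
\Phi_M(z,\tau)=\sum_F\int_F\varphi_F .\tag{1.3}
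$$
The meromorphic function $\Phi_M$ is the equivariant Witten genus.

By the equivariant index theorem (see [AH], [L]), for general real $z$ the $q$-expansion of $\Phi_M$ is the character at $\exp z$ of the index of the Dirac operator twisted by
$$
\bigotimes_{j\ge1}\operatorname{Sym}_{q^j}(TM\otimes\mathbb C-\mathbb C^{2n}).
$$
If necessary, $T$ is replaced here by a double cover. The same holds after a further twist by an equivariant line bundle $L$, with $\varphi_F$ multiplied by the equivariant Chern character of $L|_F$. The ordinary Witten genus is $\Phi_M(0,\tau)$.

**1.2.** *Quasitoric manifolds.* We shall use the following facts from [DJ] and [BP, Chapter 7]. Let $K$ be the boundary complex of a simplicial $n$-polytope. Suppose a vector $v_s\in\mathbb Z^n$ is attached to each vertex $s$, so that the vectors of each maximal simplex form a basis of $\mathbb Z^n$. These data define a quasitoric manifold $M$ of dimension $2n$ with an action of $T=\mathbb R^n/\mathbb Z^n$.

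The ring $H^*(M;\mathbb Z)$ is torsion free. It is generated by classes $X_s$ of degree 2, subject to the relations
$$
\prod_{s\in S}X_s=0\quad(S\notin K),\qquad \sum_s\ell(v_s)X_s=0\quad(\ell\in\operatorname{Hom}(\mathbb Z^n,\mathbb Z)).\tag{1.4}
$$
The manifold $M$ has a stably complex structure with total Chern class $\prod_s(1+X_s)$.

The fixed points correspond to the maximal simplices of $K$. The weights at a fixed point form the basis dual to the vectors $v_s$ of its simplex. The sign of the fixed point is the determinant of these vectors, ordered according to an orientation of $K$.

**1.3.** *A criterion for non-vanishing.* Call a basis of $\mathbb Z^n$, taken up to order and signs, a *frame*. Two fixed points have the same frame if and only if their real tangent representations are isomorphic. For each frame $B$ fix a dual basis $w_1,\dots,w_n$, and put
$$
f_B(z)=\prod_j\theta(w_j(z))^{-1},\qquad Q_B=\sum_jw_j^2.
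$$
Since $\theta$ is odd, (1.3) becomes a finite sum $\Phi_M=\sum_Bn_Bf_B$. The integer $n_B$ counts with signs the fixed points whose frame is $B$.

**Lemma 1.3.** *Suppose that some frame occurs at an odd number of fixed points of $M$. Then $M$ is not the boundary of a compact $T$-manifold, and $\Phi_M\neq0$. Moreover, $\Phi_M$ remains non-zero on some circle in $T$ which acts with isolated fixed points.*

**Proof.** If $M=\partial W$, then the components of $W^T$ that meet $M$ are arcs. They match the fixed points of $M$ in pairs with isomorphic tangent representations, which contradicts the hypothesis.

The form $Q_B$ determines $B$, because the integer solutions of $Q_B=1$ are exactly the vectors of $B$ and their negatives. We can therefore choose a primitive $\lambda\in\mathbb Z^n$ on which no weight of $M$ vanishes, and for which the numbers $Q_B(\lambda)$ are distinct for the frames occurring in $M$.

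Fix $\tau$. By (1.1), the function $g_B(z)=f_B(z\lambda)\theta(z)^{Q_B(\lambda)}$ of $z\in\mathbb C$ is elliptic, and it is non-zero. Hence for all $k\in\mathbb Z$
$$
\Phi_M((z+k\tau)\lambda,\tau)=\sum_Bn_B\,g_B(z)\,\theta(z+k\tau)^{-Q_B(\lambda)}.
$$
Fix a general $z$. Some $n_B$ is odd, so the right hand side is the value at $\theta(z+k\tau)$ of a non-zero Laurent polynomial independent of $k$. Since $|\theta(z+k\tau)|\to\infty$, this value is non-zero for large $k$. $\square$

**1.4.** *Low dimensions.*

**Proposition 1.4.** *If $M$ is a spin quasitoric manifold of dimension 2 or 4, then $\Phi_M=0$.*

**Proof.** For $S^2$ the two terms of (1.3) cancel.

In dimension 4 the complex $K$ is a polygon, with vectors $v_1,\dots,v_m$ in cyclic order. By 1.2,
$$
\Phi_M=\sum_{s\in\mathbb Z/m}g(v_s,v_{s+1}),\qquad g(v,v')=\frac{\det(v,v')}{\theta(\det(z,v'))\,\theta(\det(v,z))}.
$$
The function $g$ is antisymmetric and is unchanged when $v$ or $v'$ changes sign. So $\Phi_M$ is the sum of a 1-cochain over a closed walk in the Farey graph. Recall that the vertices of this graph are the primitive vectors up to sign, and its edges are the frames.

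By (1.4), the condition $w_2(M)=0$ provides a linear form $\ell$ that is odd on all $v_s$. The vertices on which $\ell$ is odd span a forest. Indeed, a simple cycle in the Farey graph bounds a union of Farey triangles whose vertices all lie on the cycle. The vertices of a Farey triangle represent all three non-zero classes modulo 2, so $\ell$ is even on one of them.

A cochain sums to zero over a closed walk in a forest. $\square$

## §2. A string quasitoric manifold with non-zero equivariant Witten genus

**2.1.** *The main result.*

**Theorem 2.1.** *There is a quasitoric manifold $M$ of dimension 6 with the following properties.*

(i) *$c_1(M)=c_2(M)=0$. In particular, $M$ is string.*

(ii) *$\Phi_M\neq0$. The same is true for the restriction of the action to a suitable circle with isolated fixed points.*

(iii) *$M$ is not the boundary of a compact $T^3$-manifold.*

The class $\frac12p_1$ is additive under products and $\Phi$ is multiplicative. The powers of $M$ are therefore string quasitoric manifolds with $\Phi\neq0$ in all positive dimensions divisible by 6.

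**2.2.** *Equilateral spheres.* Write the points of $\mathbb Z^2\oplus\mathbb Z^2$ as $(p;y)$, and introduce the quadratic form
$$
\|(p;y)\|^2=p\cdot y
$$
of signature $(2,2)$. An *equilateral sphere* is a simplicial 2-sphere $K$ together with points $(p_s;y_s)\in\mathbb Z^2\oplus\mathbb Z^2$, one for each vertex $s$, such that

(a) $(p_s-p_t)\cdot(y_s-y_t)=1$ for each edge $\{s,t\}$;

(b) $p_t-p_s$ and $p_u-p_s$ form a basis of $\mathbb Z^2$ for each triangle $\{s,t,u\}$.

Different vertices may carry the same point. We say that the triangle $\{s,t,u\}$ *lies over* the plane triangle $\{p_s,p_t,p_u\}$. Let
$$
\Delta=\{(0,0),(1,0),(0,1)\}.
$$

**Lemma 2.2.** *There is an equilateral sphere with an odd number of triangles lying over $\Delta$.*

We first derive the theorem from this lemma. The lemma is proved in 2.3–2.5.

*Proof of Theorem 2.1.* Let $K$ be the sphere of Lemma 2.2. By Steinitz's theorem [Z, Chapter 4], every simplicial 2-sphere is the boundary complex of a simplicial 3-polytope. Put $v_s=(p_s,1)\in\mathbb Z^3$. By (b) these vectors define a quasitoric 6-manifold $M$. The linear relations (1.4) read
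$$
\sum_sX_s=0,\qquad\sum_sp_s^kX_s=0\quad(k=1,2),\tag{2.1}
$$
where superscripts denote coordinates. The first of them says that $c_1(M)=0$.

For $s\ne t$, either $X_sX_t=0$ or $\{s,t\}$ is an edge. Hence (a) gives
$$
\begin{aligned}
c_2(M)&=\sum_{s<t}X_sX_t=\sum_{s<t}(p_s-p_t)\cdot(y_s-y_t)\,X_sX_t\\
&=\Big(\sum_s(p_s\cdot y_s)X_s\Big)\Big(\sum_tX_t\Big)-\sum_{k=1}^2\Big(\sum_sy_s^kX_s\Big)\Big(\sum_tp_t^kX_t\Big).
\end{aligned}
$$
This vanishes by (2.1). Thus $M$ is spin and $p_1=c_1^2-2c_2=0$. The cohomology is torsion free, so $\frac12p_1=0$. This proves (i).

All $v_s$ have last coordinate 1. So two triangles of $K$ have the same frame if and only if they lie over the same plane triangle. The frame corresponding to $\Delta$ therefore occurs an odd number of times, and Lemma 1.3 gives (ii) and (iii). $\square$

**2.3.** *A complex made of five families of planes.* Consider the vectors
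$$
a=(1,0;1,1),\quad a'=(1,0;1,-1),\quad b=(0,1;0,1),\quad c=(1,1;-1,2).
$$
They are linearly independent, since $a-a'=(0,0;0,2)$ and $c-a-b=(0,0;-2,0)$. Let $\Lambda$ be the lattice they generate. We shall use five pairs $(r,r')$ of elements of $\Lambda$:

| $r$ | $r'$ | $r+r'$ |
|---|---|---|
| $a$ | $-b$ | $(1,-1;1,0)$ |
| $a'$ | $b$ | $(1,1;1,0)$ |
| $-a$ | $c$ | $(0,1;-2,1)$ |
| $a'$ | $c$ | $(2,1;0,1)$ |
| $c-a$ | $a'+b$ | $(1,2;-1,1)$ |

In each row $\|r\|^2=\|r'\|^2=\|r+r'\|^2=1$, and the $p$-components of $r$ and $r'$ form a basis of $\mathbb Z^2$.

Let $Y$ be the simplicial complex with vertex set $\Lambda$ formed by the triangles
$$
\{v,\ v+r,\ v+r+r'\},\qquad\{v,\ v+r',\ v+r+r'\}\tag{2.2}
$$
and their faces. Here $v$ runs through $\Lambda$ and $(r,r')$ through the table. A simplicial map from a simplicial 2-sphere to $Y$ which is injective on each edge makes that sphere equilateral.

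**Lemma 2.3.** *The complex $Y$ is connected and $\pi_1(Y)$ is cyclic. The Hurewicz map $\pi_2(Y)\to H_2(Y;\mathbb Z)$ is surjective.*

**Proof.** Up to sign, the edges of $Y$ have nine distinct directions: $a,a',b,c$ and the five sums in the table. The first four generate $\Lambda$, so $Y$ is connected.

The group $\Lambda$ acts freely on $Y$ by translations. The quotient has one vertex, nine edges and ten triangles. Thus $G=\pi_1(Y/\Lambda)$ has a generator $g_r$ for each direction, with $g_{-r}=g_r^{-1}$. By (2.2), each row of the table contributes the relations
$$
g_{r+r'}=g_rg_{r'}=g_{r'}g_r.
$$
Eliminate the generators belonging to the five sums, and write $A,A',B,C$ for $g_a,g_{a'},g_b,g_c$. The remaining relations are
$$
[A,B]=[A',B]=[A,C]=[A',C]=1,\qquad[A^{-1}C,\ A'B]=1.\tag{2.3}
$$
The first four say that the subgroups $\langle A,A'\rangle$ and $\langle B,C\rangle$ commute with each other. The last then becomes
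$$
[A^{-1},A']=[C,B]^{-1}.
$$
Call this element $\kappa$. Its first expression shows that it commutes with $B$ and $C$. Its second expression shows that it commutes with $A$ and $A'$. So $\kappa$ is central.

The quotient $G/\langle\kappa\rangle$ is free abelian on $A,A',B,C$, and it maps isomorphically onto $\Lambda$. Therefore
$$
\pi_1(Y)=\operatorname{Ker}(G\to\Lambda)=\langle\kappa\rangle.
$$

By Hopf's theorem [Br, II.5], the cokernel of $\pi_2(Y)\to H_2(Y;\mathbb Z)$ is the group homology $H_2(\pi_1(Y);\mathbb Z)$. This vanishes for a cyclic group. $\square$

The relations (2.3) are among the weak commutativity relations of Sidki [Si] for two copies of $\mathbb Z^2$. That such relations force nilpotence goes back to his work.

**2.4.** *A torus in $Y$.* Let $r\in\{a,a'\}$ and $r'\in\{b,c\}$. By the first four rows of the table, every parallelogram with vertices $v,\ v+r,\ v+r',\ v+r+r'$ in $\Lambda$ is a union of two triangles of $Y$. So $Y$ contains the set of sums of points of the two closed polygons
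$$
0,\ a,\ a+a',\ a',\ 0\qquad\text{and}\qquad0,\ b,\ b+c,\ c,\ 0.
$$
This set is a torus $\Sigma$ made of 16 parallelograms.

Let $\varepsilon:C_2(Y;\mathbb Z)\to\mathbb Z/2$ be the homomorphism equal to 1 on the triangles lying over $\Delta$ and to 0 on all others. Since $\dim Y=2$, the group $H_2(Y;\mathbb Z)$ is a subgroup of $C_2(Y;\mathbb Z)$. We claim that
$$
\varepsilon([\Sigma])=1.\tag{2.4}
$$
A triangle over $\Delta$ has an edge with $p$-component $\pm(1,-1)$. Of the nine directions only $a-b$ has this property. So the triangle belongs to a parallelogram with sides $a,b$.

The torus contains four such parallelograms, based at $0,\ a',\ c,\ a'+c$. They project onto the unit squares with lower left corners $(0,0),\ (1,0),\ (1,1),\ (2,1)$. Only the first of these contains $\Delta$, and exactly one of its two triangles, $\{0,a,b\}$, lies over $\Delta$. This proves (2.4).

**2.5.** *Proof of Lemma 2.2.* By Lemma 2.3, the class $[\Sigma]$ is represented by a map $S^2\to Y$. Simplicial approximation and (2.4) give a simplicial 2-sphere $K$ and a simplicial map $f:K\to Y$ with
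$$
\varepsilon(f_*[K])=1.\tag{2.5}
$$
Choose a pair $(K,f)$ satisfying (2.5) with the least number of vertices. It is enough to show that $f$ is injective on each edge. For then $K$ is equilateral, and (2.5) is the required parity condition.

Suppose that $f(s)=f(t)$ for an edge $\{s,t\}$. There are three cases.

1) *$K$ is the boundary of a tetrahedron.* Then $f(K)$ lies in a single simplex of $Y$. So $f_*[K]=0$, contrary to (2.5).

2) *The edge lies on a cycle of three edges which does not bound a triangle of $K$.* Cut $K$ along this cycle and close each of the two discs with a new triangle. We get simplicial spheres $K_1,K_2$, each with fewer vertices than $K$.

The vertices of the new triangle are mapped to an edge or a vertex of $Y$. Hence $f$ is simplicial on $K_1$ and $K_2$, and $f_*[K]=f_*[K_1]+f_*[K_2]$. One of the two spheres satisfies (2.5), contrary to minimality.

3) *Neither 1) nor 2) holds.* Then contracting $\{s,t\}$ produces a simplicial sphere with fewer vertices. The contraction has degree one and $f$ factors through it. This again contradicts minimality. $\square$

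The proof of Theorem 2.1 is complete.

## §3. A vanishing theorem for circle actions

**3.1.** *Levels.* Let $M$ be a closed connected spin manifold of dimension $2n$ with a non-trivial smooth circle action. Assume that $e\,p_1(M)=0$ for an integer $e\geq1$. If $M$ is string, we may take $e=1$.

Choose the normal complex structures so that the weights at each fixed component $F$ are positive integers $m_j$. In the notation of 1.1 put
$$
Q(F)=\sum_jm_j^2,\qquad\beta_F=\sum_jm_jx_j\in H^2(F;\mathbb C).
$$
Let $Q_1<\dots<Q_h$ be the values taken by $Q(F)$. We say that $F$ has *level* $r$ if $Q(F)=Q_r$.

Let $\nu_r$ be the least integer such that $\beta_F^{\nu_r}=0$ for all $F$ of level $r$. For $l<r$, let $N_{rl}$ be the number of elements of $(\mathbb Q/\mathbb Z)^2$ that are annihilated both by $e(Q_r-Q_l)$ and by at least one weight of a component of level $r$.

**Theorem 3.1.** *If*
$$
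Q_r>\sum_{l<r}\nu_lN_{rl}\quad\text{for all }r,\tag{3.1}
$$
*then $\Phi_M=0$. In particular, the Witten genus of $M$ vanishes.*

**Corollary 3.1.** *The equivariant Witten genus of $M$ vanishes in each of the following cases.*

(i) *$Q(F)$ is the same for all $F$. This holds, for example, if the fixed point set is connected.*

(ii) *The action is semifree, and the normal bundle of each fixed component has $c_1^2=0$ in rational cohomology.*

**Proof.** In case (i) the sum in (3.1) is empty.

In case (ii) we have $N_{rl}=1$, $\nu_l\le2$ and $Q(F)=\frac12\operatorname{codim}F$. On a connected spin manifold the parity of $\sum_jm_j$ does not depend on $F$, see [AH]. Hence $Q_r\ge2r-1>2(r-1)$. $\square$

Let $u$ be the generator of $H^2(BS^1;\mathbb Z)$. Liu's hypothesis is that the equivariant class $p_1$ equals $Qu^2$ for an integer $Q$. It implies both $Q(F)=Q$ and $\beta_F=0$ for all $F$. Part (i) shows that the first of these conditions is enough.

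The proof follows Liu's modular method [L]. The additional step is to separate the levels by twisting with powers of a line bundle. This use of line bundles goes back to Petrie and Hattori, see [H].

**3.2.** *The functions $\Phi_{r,j}$.* The Gysin sequence
$$
H^2_{S^1}(M;\mathbb Z)\xrightarrow{\ u\ }H^4_{S^1}(M;\mathbb Z)\to H^4(M;\mathbb Z)
$$
gives a class $\alpha$ with $e\,p_1^{S^1}(M)=u\alpha$. By [HY], $\alpha$ is the first Chern class of an equivariant line bundle $L$. Restrict this equality to $F$ and compare the powers of $u$. We obtain
$$
\sum_ky_k^2+\sum_jx_j^2=0,\qquad\operatorname{ch}(L)|_F=\exp\big(2\pi ie(Q(F)z+2\beta_F)\big).\tag{3.2}
$$
Put
$$
\Phi_{r,j}=\sum_{Q(F)=Q_r}\int_F\beta_F^j\,\varphi_F,\qquad\zeta_r=\exp(2\pi ieQ_rz).
$$
Then $\Phi_{r,j}=0$ for $j\ge\nu_r$. The genus twisted by $L^k$, $k\in\mathbb Z$, is
$$
G_k=\sum_r\zeta_r^k\sum_j\frac{(4\pi iek)^j}{j!}\,\Phi_{r,j}.\tag{3.3}
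$$

**Lemma 3.2.** *For each $k$ and $\tau$, the function $G_k(z,\tau)$ has no poles at real $z$.*

**Proof.** Fix $z_0\in\mathbb R$ and $0<\rho<1$. Each term $\int_F\beta_F^j\varphi_F$ has a pole of order at most $n$ along $z=z_0$. For small $\delta$ it has no other poles in the region $|z-z_0|<\delta$, $|q|<\rho$. So $(z-z_0)^nG_k$ is a holomorphic function of $(z,q)$ there.

By 1.1, the coefficients of the $q$-expansion of $G_k$ are Laurent polynomials in $e^{\pi iz}$. Hence every Taylor coefficient of $(z-z_0)^nG_k$ with respect to $q$ is divisible by $(z-z_0)^n$. The function itself is then divisible by $(z-z_0)^n$. $\square$

**3.3.** *Proof of Theorem 3.1.* Since $\Phi_M=\sum_r\Phi_{r,0}$, it suffices to show that all $\Phi_{r,j}$ vanish. Suppose they do not. Take the largest $r$, and for this $r$ the largest $j$, such that $\Psi=\Phi_{r,j}$ is not identically zero.

1) *Transformation laws.* Let $F$ have level $r$. By (1.1),
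$$
\varphi_F(z+1)=(-1)^{Q_r}\varphi_F(z),\qquad\varphi_F(z+\tau)=(-1)^{Q_r}e^{\pi iQ_r(\tau+2z)}e^{2\pi i\beta_F}\varphi_F(z).
$$
Since $\Phi_{r,j'}=0$ for $j'>j$, the factor $e^{2\pi i\beta_F}$ has no effect on $\Psi$. Therefore
$$
\Psi(z,\tau)\,\theta(z,\tau)^{Q_r}\ \text{ is an elliptic function of }z.\tag{3.4}
$$

Next apply (1.2) to each factor of $\varphi_F(z/\mu,\gamma\tau)$. This multiplies all Chern roots by $\mu$. By the first equality in (3.2), the exponential factors combine to $\exp(-\pi icQ_rz^2/\mu-2\pi icz\beta_F)$. Integrating and summing over the components of level $r$, we get
$$
\begin{aligned}
\Psi(z/\mu,\gamma\tau)&=\mu^{n-j}e^{-\pi icQ_rz^2/\mu}\sum_{t\ge0}\frac{(-2\pi icz/\mu)^t}{t!}\,\Phi_{r,j+t}(z,\tau)\\
&=\mu^{n-j}e^{-\pi icQ_rz^2/\mu}\,\Psi(z,\tau).
\end{aligned}\tag{3.5}
$$

2) *Real poles.* Let $S$ be the shift $k\mapsto k+1$. Apply the operator
$$
(S-\zeta_r)^j\prod_{l<r}(S-\zeta_l)^{\nu_l}
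$$
to the sequence (3.3). It annihilates the terms of level $l<r$, and the terms of level $r$ whose degree in $k$ is less than $j$. At $k=0$ what remains is
$$
(4\pi ie\,\zeta_r)^j\prod_{l<r}(\zeta_r-\zeta_l)^{\nu_l}\,\Psi .
$$
By Lemma 3.2 this function has no real poles. Regard a real point $z_0$ as a point of $E_\tau=\mathbb C/(\mathbb Z+\mathbb Z\tau)$. The order of the pole of $\Psi(\cdot,\tau)$ at $z_0$ is then at most
$$
\sum\{\nu_l:\ l<r,\ e(Q_r-Q_l)z_0=0\text{ in }E_\tau\}.\tag{3.6}
$$

3) *All poles.* By (1.3), every pole $z_0$ of $\Psi(\cdot,\tau)$ is annihilated in $E_\tau$ by a weight of a component of level $r$. In particular $z_0=(c\tau+d)x$ with $x\in\mathbb Q$ and coprime integers $c,d$.

Choose $\gamma$ with bottom row $(c,d)$. The map $z\mapsto z/\mu$ is a group isomorphism $E_\tau\to E_{\gamma\tau}$ which sends $z_0$ to the real point $x$. So by (3.5) the bound (3.6) holds at every pole. Summing over the poles, we see that $\Psi(\cdot,\tau)$ has at most $\sum_{l<r}\nu_lN_{rl}$ poles on $E_\tau$, counted with multiplicity.

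Finally, choose $\tau$ so that $\Psi(\cdot,\tau)\neq0$. By (3.4) this function has exactly $Q_r$ more poles than zeros on $E_\tau$. This contradicts (3.1). $\square$
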